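\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Ac{{\mathcal A}}
\def\Bc{{\mathcal B}}
\def\Ec{{\mathcal E}}
\def\Gc{{\mathcal G}}
\def\Mc{{\mathcal M}}
\def\Rc{{\mathcal R}}
\def\Sf{{\mathfrak S}}
\def\If{{\mathfrak I}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dip}[2]{\langle\!\langle#1,#2\rangle\!\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

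\begin{document}

\title{Invariance and Localization of a Gabor Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42C15; Secondary 46L80, 11J83}
\keywords{Balian--Low theorem, Diophantine approximation, extra invariance, Gabor space, Gramian, noncommutative torus, Riesz sequence}

\begin{abstract}
A Gabor space is the closed span of the time-frequency shifts of a window along a lattice in $\R^{2d}$. Suppose that these shifts form a Riesz sequence and that the space is invariant under a shift outside the lattice. We prove that the window cannot have finite moments of order $2d$ in both time and frequency. For $d=1$ this is the Balian--Low theorem for subspaces, which was open for irrational lattices. The order $2d$ is optimal in every dimension, so the finite variance version of the theorem is false when $d\ge2$. For almost every lattice of density less than one, the critical order is exactly $d$. On the line, it is $2$ if the density is rational and $1$ if it is irrational.
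\end{abstract}

\maketitle

\section{Introduction}

A \emph{Gabor space} is the closed span in $L^2(\R^d)$ of the time-frequency shifts $\pi(\lambda)g$ of a window $g$, where $\lambda$ runs through a lattice $\Lambda\subseteq\R^{2d}$. It has \emph{extra invariance} if it is invariant under some $\pi(z)$ with $z\notin\Lambda$.

For example, let $g$ be the characteristic function of $[0,1]$ and let $\Lambda=\alpha\Z\times\Z$ with $\alpha\ge1$. The shifts of $g$ are orthonormal and their span is invariant under every modulation, but $\widehat g$ decays slowly. The Balian--Low theorem shows that for $\alpha=1$ some such defect is unavoidable: the window of a Gabor Riesz basis of $L^2(\R)$ cannot satisfy
\begin{equation}\label{moments}
\int |x|^p\,|g(x)|^2\,dx+\int|\omega|^p\,|\widehat g(\omega)|^2\,d\omega<\infty
\end{equation}
with $p=2$. When \eqref{moments} holds we say that $g$ has \emph{finite moments of order $p$}.

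Aldroubi, Cabrelli, Heil, Kornelson and Molter \cite{ACHKM10} characterized the shift-invariant spaces with extra invariance, and deduced that a principal space of this kind has no compactly supported generator. The conflict between invariance and localization in shift-invariant spaces was then measured in \cite{ASW11}, \cite{TW14}, \cite{HNP18}.

Cabrelli, Molter and Pfander \cite{CMP16} carried the question over to Gabor Riesz sequences. They showed that for $d=1$ and rational density, a window in the Feichtinger algebra $S_0$ allows no extra invariance. They left aside the condition \eqref{moments}, irrational lattices, and higher dimensions. Their theorem was extended to symplectic lattices of rational density in \cite{CMP15}. The case $p=2$, $d=1$ was settled for rational density in \cite{CLPP19}; see also \cite{CLPV21}. Caragea, Lee, Philipp and Voigtlaender \cite{CLPV23} proved the $S_0$ theorem for all lattices in $\R^2$, and left open whether it holds under \eqref{moments} with $p=2$.

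We treat all lattices in all dimensions. Let $\Lambda^\circ$ be the adjoint lattice, and set
\begin{equation}\label{count}
N_\Lambda(R)=\#\bigl\{(\lambda,\mu)\in\Lambda\times\Lambda^\circ:\ |\lambda|\le R,\ |\lambda-\mu|\le1/R\bigr\}.
\end{equation}
Theorem~\ref{main} states that if $g$ generates a Riesz sequence whose span has extra invariance, then $g\notin S_0$, and there is a $c>0$ such that
\begin{equation}\label{intro-ineq}
\int_{|x|>R}|g(x)|^2\,dx+\int_{|\omega|>R}|\widehat g(\omega)|^2\,d\omega\ \ge\ \frac{c}{R^d\sqrt{N_\Lambda(R)}},\qquad R\ge1.
\end{equation}
The theorem also covers finitely many windows. We complement it with constructions of orthonormal systems, and arrive at the following picture.
\begin{itemize}
\item On every lattice, finite moments of order $2d$ exclude extra invariance. In each dimension there is a rectangular lattice on which no smaller order does (Corollary~\ref{universal} and Theorem~\ref{extremal}).
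\item On almost every lattice of density less than one, finite moments of order $d$ exclude extra invariance, and no smaller order does (Corollary~\ref{generic}).
\item If $d=1$ and the density is at most one, the critical order is $2$ for rational density and $1$ for irrational density (Theorem~\ref{line}).
\end{itemize}

Thus the question in \cite{CLPV23} has a positive answer, and on irrational lattices half of the expected order is enough. In higher dimensions the classical hypothesis $p=2$ is not the right one. For $d=2$ it excludes extra invariance on almost all lattices but not on all. For $d\ge3$ it fails to do so on almost every lattice of density less than one. Thresholds that depend on the dimension and on the arithmetic of the lattice were recently found by Caragea and Pfander \cite{CP26} for a different problem, the existence of Gabor frames on rational lattices.

In \cite{ACHKM10}, extra invariance is detected by a partition of the frequency axis into translates of one set. Here the partition is replaced by a projection in a noncommutative torus whose translates add up to the identity. $K$-theory forces such a projection to oscillate at every scale, and this gives \eqref{intro-ineq}. In the other direction, we build such projections one scale at a time, by a multidimensional continued fraction algorithm. The use of rotation algebras in this problem comes from \cite{CLPV23}. The use of mean oscillation comes from \cite{Gau08} and \cite{CLPP19}, and the form of \eqref{intro-ineq} from \cite{NO13}.

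\section{Notation and Definitions}

Throughout, $n=2d$ and $\widehat f(\omega)=\int f(x)e^{-2\pi i\omega\cdot x}dx$. We write $T_xf=f(\cdot-x)$ and $M_\omega f(y)=e^{2\pi i\omega\cdot y}f(y)$. For $z=(x,\omega)$ and $z'=(x',\omega')$, put
$$\pi(z)=e^{-\pi ix\cdot\omega}M_\omega T_x,\qquad \sigma(z,z')=x'\cdot\omega-x\cdot\omega'.$$
Then $\pi(z)\pi(z')=e^{\pi i\sigma(z,z')}\pi(z+z')$.

All lattices have full rank. The covolume of $\Lambda$ is $\vol(\Lambda)$, and its density is $1/\vol(\Lambda)$. The dual and adjoint lattices are
$$\Lambda^*=\{t:t\cdot\Lambda\subseteq\Z\},\qquad\Lambda^\circ=\{z:\sigma(z,\Lambda)\subseteq\Z\}.$$
``Almost every lattice'' refers to Lebesgue measure on the generating matrices.

For $\Phi=(g_1,\dots,g_r)$ in $L^2(\R^d)$, the \emph{Gabor system} $\Gc(\Phi,\Lambda)$ is the family $(\pi(\lambda)g_i)_{\lambda\in\Lambda,\,i\le r}$, and the \emph{Gabor space} $\Sf(\Phi,\Lambda)$ is its closed span. The system is a \emph{Riesz sequence} with bounds $A,B>0$ if
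$$A\sum|c_{\lambda,i}|^2\le\Bigl\|\sum c_{\lambda,i}\,\pi(\lambda)g_i\Bigr\|_2^2\le B\sum|c_{\lambda,i}|^2$$
for all finite sums. It is a \emph{Bessel sequence} if the upper bound holds.

A function $f$ lies in $S_0$ if $z\mapsto\ip f{\pi(z)e^{-\pi|\cdot|^2}}$ is integrable. Functions in $S_0$ generate Bessel sequences on every lattice, and $\sum_{\lambda\in\Lambda}|\ip f{\pi(\lambda)g}|<\infty$ for $f,g\in S_0$; see \cite[Chapter 12]{Gro01}.

The left-hand side of \eqref{intro-ineq} is the \emph{tail} of $g$, denoted $\Ec_g(R)$. If $g$ has finite moments of order $p$, then $\Ec_g(R)=o(R^{-p})$. If $\Ec_g(R)=O(R^{-p})$, then $g$ has finite moments of every order less than $p$.

The letters $c,C$ denote positive constants that never depend on $R$.

\section{Order of Invariance}

Given $S=\Sf(\Phi,\Lambda)$, let $\If(S)=\{z\in\R^n:\pi(z)S\subseteq S\}$. This is a closed semigroup containing $\Lambda$. A closed subsemigroup of the compact group $\R^n/\Lambda$ is a group, so $\If(S)$ is a closed subgroup of $\R^n$. The following terminology is modeled on \cite{ACHKM10}.

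\begin{definition}
The \emph{invariance order} of $S$ is the index $[\If(S):\Lambda]$, which may be infinite. We call $S$ \emph{$\Gamma$-invariant} if $\Gamma\subseteq\If(S)$.
\end{definition}

\begin{proposition}\label{order}
If the invariance order of $S$ is not a divisor of $r$, then $S$ is $\Gamma$-invariant for some lattice $\Gamma\supseteq\Lambda$ such that $[\Gamma:\Lambda]$ does not divide $r$.
\end{proposition}

\begin{proof}
If the order is finite, take $\Gamma=\If(S)$. Otherwise $\If(S)/\Lambda$ is an infinite closed subgroup of a torus. It contains a circle, and hence a subgroup of order $r+1$.
\end{proof}

\begin{definition}
The \emph{critical order} $p(\Lambda)$ is the supremum of those $p$ for which there is a window $g$ with finite moments of order $p$ such that $\Gc(g,\Lambda)$ is a Riesz sequence and $\Sf(g,\Lambda)$ has extra invariance.
\end{definition}

\section{Characterization of $\Gamma$-Invariance}

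\subsection{Notation}

A \emph{twisted lattice} is a lattice $L\subseteq\R^n$ together with a real alternating bilinear form $\Theta$ on $L$. The lattices $\Lambda$ and $\Gamma$ always carry the form $\sigma$. The unitaries $U_x\delta_y=e^{\pi i\Theta(x,y)}\delta_{x+y}$ on $\ell^2(L)$ satisfy
$$U_xU_y=e^{\pi i\Theta(x,y)}U_{x+y},\qquad U_x^*=U_{-x}.$$
They generate a $C^*$-algebra $\Ac(L)$, the \emph{noncommutative torus}, which is universal for these relations. They also generate a von Neumann algebra $\Mc(L)$ with faithful trace $\tau(X)=\ip{X\delta_0}{\delta_0}$.

We identify $X\in\Mc(L)$ with the sequence $X\delta_0\in\ell^2(L)$. Thus $X=\sum X(x)U_x$, where $X(x)=\tau(XU_{-x})$, and $\norm X_2^2=\tau(X^*X)=\sum|X(x)|^2$. The tail of $X$ is
$$\Ec_X(R)=\sum_{|x|>R}|X(x)|^2.$$
The formula $\alpha_t(U_x)=e^{2\pi it\cdot x}U_x$ defines an action of $\R^n$ on $\Mc(L)$. The elements with rapidly decreasing coefficients are those for which $t\mapsto\alpha_t(X)$ is smooth in norm. They form an algebra $\Ac^\infty(L)$, which is closed under the holomorphic functional calculus.

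On matrices over $\Mc(L)$, the action is entrywise, $\tau$ is summed over the diagonal, and $\Ec_X$ is summed over all entries.

Define
$$\Rc(L)=\{(x,t)\in L\times\R^n:\Theta(x,y)\equiv t\cdot y\ (\mathrm{mod}\ 1)\text{ for all }y\in L\}.$$
This group projects onto $L$ with kernel $\{0\}\times L^*$, so it is a lattice of covolume one in $\R^{2n}$. Put
$$\Bc_R=\{(x,t):|x|\le R,\ |t|\le1/R\},\qquad N_L(R)=\#(\Rc(L)\cap\Bc_R).$$
Write $\sigma(z,z')=Jz\cdot z'$, with $J$ orthogonal. Then $\Rc(\Lambda)$ consists of the points $(\lambda,J(\lambda-\mu))$ with $\lambda\in\Lambda$ and $\mu\in\Lambda^\circ$, so this definition agrees with \eqref{count}.

\subsection{Preliminary results}

If $\Rc$ is a lattice and $\Bc$ is a symmetric convex body in $\R^{2n}$, then
\begin{equation}\label{doubling}
\#(\Rc\cap k\Bc)\le C_nk^{2n}\,\#(\Rc\cap\Bc),\qquad k\ge1.
\end{equation}
Indeed, $k\Bc$ is covered by $C_nk^{2n}$ translates of $\frac12\Bc$, and differences of points in one translate lie in $\Bc$. If $[\Gamma:\Lambda]=m$, then $m\Rc(\Gamma)\subseteq\Rc(\Lambda)$. Therefore
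\begin{equation}\label{compare}
N_\Gamma(kR)\le C_{k,m,n}\,N_\Lambda(R),\qquad k\ge1.
\end{equation}

We use two results on noncommutative tori.

\begin{proposition}[\cite{Ell84}]\label{elliott}
The group $K_0(\Ac(L))$ is free abelian, and the class $[1]$ of the identity is part of a basis.
\end{proposition}

\begin{proposition}[\cite{Rie88}; see also \cite{Lue09} for (a)]\label{rieffel}
Let $\Gamma\subseteq\R^n$ be a lattice.
\begin{enumerate}
\item[(a)] There are Schwartz functions $\psi_1,\dots,\psi_k$ whose Gabor system over $\Gamma$ is a Parseval frame for $L^2(\R^d)$. They satisfy $\sum\norm{\psi_i}_2^2=\vol(\Gamma)$.
\item[(b)] Suppose that $\sigma$ takes an irrational value on $\Gamma\times\Gamma$. If $e,e'$ are projections in matrix algebras over $\Ac(\Gamma)$ and $\tau(e)<\tau(e')$, then $e=ve'v^*$ for some matrix $v$ over $\Ac(\Gamma)$.
\end{enumerate}
\end{proposition}

Part (b) combines Rieffel's description of the positive cone of $K_0$ with his cancellation theorem.

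\subsection{Characterization of $\Gamma$-invariance in terms of the Gramian}

Suppose that $f$ and $g$ generate Bessel sequences over $\Gamma$. For $X\in\ell^2(\Gamma)$, set
$$X\cdot g=\sum_{\gamma\in\Gamma}X(\gamma)\pi(\gamma)g,\qquad[f,g]=\sum_{\gamma\in\Gamma}\ip f{\pi(\gamma)g}U_\gamma.$$
The synthesis operator $D_g:X\mapsto X\cdot g$ satisfies $D_gU_\gamma=\pi(\gamma)D_g$. Hence $D_g^*D_f$ commutes with $\Mc(\Gamma)$, and so it is right multiplication by an element of $\Mc(\Gamma)$. That element is $D_g^*D_f1=[f,g]$. For $X,Y\in\Mc(\Gamma)$ it follows that $X\cdot f$ again generates a Bessel sequence, and that
$$[f,g]^*=[g,f],\qquad[X\cdot f,Y\cdot g]=X[f,g]Y^*.$$

The \emph{Gramian} of $\Phi$ over $\Gamma$ is $G=([g_i,g_j])_{i,j}\in\Mat_r(\Mc(\Gamma))$. If $D$ is the synthesis operator of $\Gc(\Phi,\Gamma)$, then $D^*D$ is right multiplication of row vectors by $G$.

From now on $\Gamma\supseteq\Lambda$ and $m=[\Gamma:\Lambda]$. The index $h$ runs through the $m$ elements of $\Lambda^*/\Gamma^*$. Averaging $\alpha_h$ over $h$ deletes the coefficients outside $\Lambda$. So, regarding $\Mc(\Lambda)$ as a subalgebra of $\Mc(\Gamma)$, the Gramian over $\Lambda$ is
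$$G_0=\frac1m\sum_h\alpha_h(G).$$
If $\Gc(\Phi,\Lambda)$ has Riesz bounds $A,B$, then $\Gc(\Phi,\Gamma)$ has Bessel bound $mB$, and
$$A\le G_0\le B,\qquad0\le G\le mB.$$

\begin{definition}
A projection $q\in\Mat_r(\Mc(\Gamma))$ is a \emph{Rokhlin projection} if $\sum_h\alpha_h(q)=1$.
\end{definition}

\begin{theorem}\label{char}
Let $\Gc(\Phi,\Lambda)$ be a Riesz sequence. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sf(\Phi,\Lambda)$ is $\Gamma$-invariant.
\item[(b)] $q=\frac1mG_0^{-1/2}GG_0^{-1/2}$ is a Rokhlin projection.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $\alpha_h$ fixes $G_0$, so $\sum_h\alpha_h(q)=1$ in any case. Let $\Psi=G_0^{-1/2}\cdot\Phi$. The entries of $G_0^{\pm1/2}$ lie in $\Mc(\Lambda)$, so $\Gc(\Psi,\Lambda)$ is an orthonormal basis of $S=\Sf(\Phi,\Lambda)$. The Gramian of $\Psi$ over $\Gamma$ is $mq$. If $D$ is the synthesis operator of $\Gc(\Psi,\Gamma)$ and $P_S$ is the projection onto $S$, then
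$$\frac1mDD^*=\frac1m\sum_{\gamma\in\Gamma/\Lambda}\pi(\gamma)P_S\pi(\gamma)^*.$$
Now $q$ is a projection if and only if $D/\sqrt m$ is a partial isometry, that is, if and only if this average of projections is a projection. Projections are extreme points of the set of positive contractions. So this happens exactly when every term equals $P_S$.
\end{proof}

\subsection{Localization in terms of the Gramian}

The next two lemmas pass from the tails of windows to tails in $\Mc(\Gamma)$ and back.

\begin{lemma}\label{tails}
If $\Gc(\Phi,\Gamma)$ is a Bessel sequence, then $\Ec_G(6R)\le C\sum_i\Ec_{g_i}(R)$.
\end{lemma}

\begin{proof}
Let $f,g$ be two of the windows. Choose a smooth $\zeta$ with $0\le\zeta\le1$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Put $f_0=\zeta(\cdot/R)f$ and $g_0=\zeta(\cdot/R)g$. The function $f_0$ is an integral of modulations of $f$ against a measure of total variation $\norm{\widehat\zeta}_1$. Modulation preserves the Bessel bound, so $f_0$ has a Bessel bound independent of $R$.

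If $\gamma=(x,\omega)$ and $|x|>4R$, then $\ip{f_0}{\pi(\gamma)g_0}=0$, and hence
$$\ip f{\pi(\gamma)g}=\ip{f-f_0}{\pi(\gamma)g}+\ip{\pi(-\gamma)f_0}{g-g_0}.$$
The sum of the squared moduli over these $\gamma$ is at most
$$C\bigl(\norm{f-f_0}_2^2+\norm{g-g_0}_2^2\bigr)\le C\bigl(\Ec_f(R)+\Ec_g(R)\bigr).$$
Cutting off in frequency gives the same bound for $|\omega|>4R$. These two cases cover all $|\gamma|>6R$.
\end{proof}

\begin{lemma}\label{synthesis}
Let $q\in\Mc(\Gamma)$ be a Rokhlin projection, and let $\psi$ be a Schwartz function with $q[\psi,\psi]q=q$. Put $g=\sqrt m\,q\cdot\psi$. Then $\Gc(g,\Lambda)$ is orthonormal and $\Sf(g,\Lambda)$ is $\Gamma$-invariant. If $\Ec_q(R)=O(R^{-p})$, then $\Ec_g(R)=O(R^{-p})$.
\end{lemma}

\begin{proof}
We have $G=[g,g]=mq$ and $G_0=1$, so Theorem~\ref{char} gives the first assertion. Split the series for $q\cdot\psi$ at $|\gamma|=R/2$. The outer part has squared norm at most $C\Ec_q(R/2)$. The inner part has $O(R^n)$ terms, each with tail at most $\Ec_\psi(R/2)$, which decreases faster than any power of $R$.
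\end{proof}

\section{Implications for Localization}

\subsection{Averaging at scale $1/R$}

Let $d\mu_R(t)=R^ne^{-\pi R^2|t|^2}dt$, and define
$$H_R(X)=\int\alpha_t(X)\,d\mu_R(t)=\sum_xe^{-\pi|x|^2/R^2}X(x)U_x.$$
This is a positive unital map from $\Mat_r(\Mc(L))$ into $\Mat_r(\Ac(L))$. The standard heat kernel estimate (see \cite{XXY18}) gives $\norm{H_R(X)}\le CR^{2d}\tau(X)$ for $X\ge0$ and $R\ge1$. We need a version that takes the form $\Theta$ into account.

\begin{lemma}\label{heat}
If $X\in\Mat_r(\Mc(L))$ is positive, then
$$\norm{H_R(X)}\le CR^d\sqrt{N_L(R)}\;\tau(X).$$
\end{lemma}

\begin{proof}
The norm of a positive operator matrix is at most the sum of the norms of its diagonal entries, so we may assume that $r=1$. Put
$$u(x)=e^{-\pi|x|^2/R^2},\qquad V_x=U_x\otimes U_{-x},\qquad K=\sum_{x\in L}u(x)V_x.$$
The vector $\eta=X^{1/2}\delta_0$ satisfies $\norm\eta^2=\tau(X)$ and $\ip{U_{-x}\eta}\eta=X(x)$. Hence $\ip{H_R(X)\xi}\xi=\ip{K(\xi\otimes\eta)}{\xi\otimes\eta}$ for every $\xi$, and so $\norm{H_R(X)}\le\norm K\,\tau(X)$.

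The operator $K$ is self-adjoint, and $V_xV_{y-x}=e^{2\pi i\Theta(x,y)}V_y$. Therefore
$$\norm K^2=\norm{K^2}\le\sum_{y\in L}\Bigl|\sum_{x\in L}u(x)u(y-x)e^{2\pi i\Theta(x,y)}\Bigr|.$$
We have $u(x)u(y-x)=e^{-\pi|y|^2/(2R^2)}e^{-2\pi|x-y/2|^2/R^2}$. Poisson summation in $x$ now gives
$$\norm K^2\le\frac{(R^2/2)^d}{\vol(L)}\sum_{(y,t)\in\Rc(L)}\exp\Bigl(-\frac\pi2\Bigl(\frac{|y|^2}{R^2}+R^2|t|^2\Bigr)\Bigr).$$
By \eqref{doubling}, the last sum is at most $C\sum_{k\ge1}k^{2n}e^{-\pi(k-1)^2/2}N_L(R)$.
\end{proof}

\subsection{Oscillation of a Rokhlin projection}

For $X\in\Mat_r(\Mc(\Gamma))$, let $\widetilde X$ be multiplication by $t\mapsto\alpha_t(X)$ on $L^2(\mu_R;\ell^2(\Gamma)^r)$. Let $\Pi$ be the projection onto the constant functions, and set
$$\osc_R(X)=\norm{\Pi\widetilde X-\widetilde X\Pi}.$$
This expresses a standard deviation as a commutator norm, as in \cite{Rie14}. It is a seminorm, it vanishes at $1$, it is invariant under each $\alpha_t$, and
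\begin{equation}\label{leibniz}
\osc_R(XY)\le\osc_R(X)\norm Y+\norm X\osc_R(Y).
\end{equation}
If $X$ is self-adjoint, then $\osc_R(X)=\norm{(1-\Pi)\widetilde X\Pi}$. Subtracting the constant multiplier $X$ from $\widetilde X$ does not change this quantity. Hence
\begin{equation}\label{variance}
\osc_R(X)^2=\norm{H_R(X^2)-H_R(X)^2}\le\int\norm{\alpha_t(X)-X}^2\,d\mu_R(t).
\end{equation}
Since $0\le H_R(X^2)-H_R(X)^2\le H_R(X^2)$, Lemma~\ref{heat} also gives, for self-adjoint $X$,
\begin{equation}\label{l2osc}
\osc_R(X)^2\le CR^d\sqrt{N_\Gamma(R)}\,\norm X_2^2.
\end{equation}

The next lemma is a quantitative form of the fact that finite subgroups of the action $\alpha$ do not have the Rokhlin property on $\Ac(\Gamma)$; compare \cite{Phi06}.

\begin{lemma}\label{ktheory}
If $m$ does not divide $r$, then every Rokhlin projection $q\in\Mat_r(\Mc(\Gamma))$ satisfies $\osc_R(q)^2\ge1/(2m^3)$ for all $R>0$.
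\end{lemma}

\begin{proof}
Suppose that $\varepsilon=\osc_R(q)^2<1/(2m^3)$, and let $y=H_R(q)$. Then $0\le y\le1$, and $\norm{y-y^2}=\varepsilon$ by \eqref{variance}. The spectrum of $y$ lies within $2\varepsilon<\frac12$ of $\{0,1\}$. So there is a projection $e\in\Mat_r(\Ac(\Gamma))$ with $\norm{e-y}\le2\varepsilon$.

Put $e_h=\alpha_h(e)$ and $E=\sum_he_h$. Since $\sum_h\alpha_h(y)=1$, we have $\norm{E-1}<m^{-2}$. For $h\ne k$,
$$\norm{e_he_k}^2=\norm{e_ke_he_k}\le\norm{e_k(E-1)e_k}<m^{-2}.$$
Let $Y$ be the column with blocks $e_h$. Then $Y^*Y=E$ is invertible. Also, $YY^*$ is at distance less than one from $\bigoplus_he_h$, so it is invertible in the corner defined by that projection. Thus $YE^{-1/2}$ is an isometry over $\Ac(\Gamma)$ with range projection $\bigoplus_he_h$.

Each $e_h$ is joined to $e$ by a norm continuous path of projections $\alpha_t(e)$. We conclude that $r[1]=m[e]$ in $K_0(\Ac(\Gamma))$. By Proposition~\ref{elliott}, $m$ divides $r$, which is a contradiction.
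\end{proof}

\subsection{The Balian--Low theorem for subspaces}

\begin{theorem}\label{main}
Let $\Lambda\subseteq\R^{2d}$ be any lattice, and let $\Phi=(g_1,\dots,g_r)$ generate a Riesz sequence over $\Lambda$. Assume that the invariance order of $\Sf(\Phi,\Lambda)$ is not a divisor of $r$. Then there is a $c>0$ such that
$$\sum_{i=1}^r\Ec_{g_i}(R)\ge\frac c{R^d\sqrt{N_\Lambda(R)}},\qquad R\ge1.$$
Moreover, at least one $g_i$ lies outside $S_0$.
\end{theorem}

\begin{proof}
Choose $\Gamma$ by Proposition~\ref{order}, and let $q$ be the Rokhlin projection of Theorem~\ref{char}. We have $\osc_R(G_0)\le\osc_R(G)$. Expand $G_0^{-1/2}$ in powers of $1-G_0/B$, which has norm at most $1-A/B$. Then \eqref{leibniz} gives $\osc_R(G_0^{-1/2})\le C\osc_R(G)$, and hence $\osc_R(q)\le C\osc_R(G)$. By Lemma~\ref{ktheory}, there is a $c_0>0$ such that
\begin{equation}\label{lower}
\osc_R(G)\ge c_0\qquad\text{for all }R>0.
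\end{equation}

If every $g_i$ were in $S_0$, then $G$ would have summable coefficients, and $t\mapsto\alpha_t(G)$ would be norm continuous. Then \eqref{variance} would contradict \eqref{lower} as $R\to\infty$.

For the inequality, fix a real Schwartz function $\zeta$ on $\R^n$ with $\widehat\zeta=1$ on the ball of radius $6$. Put
$$G'=\int\alpha_t(G)\,R^n\zeta(Rt)\,dt,\qquad G''=G-G'.$$
Both are self-adjoint. We have $\norm{\alpha_t(G')-G'}\le\norm G\,\norm{\nabla\zeta}_1R|t|$, so \eqref{variance} gives $\osc_{kR}(G')\le C/k$. Fix $k\ge1$, independently of $R$, so that this is at most $c_0/2$. The coefficients of $G''$ vanish for $|\gamma|\le6R$, and $\norm{G''}_2^2\le C\Ec_G(6R)$. By \eqref{lower} and \eqref{l2osc},
$$c_0^2/4\le\osc_{kR}(G'')^2\le CR^d\sqrt{N_\Gamma(kR)}\;\Ec_G(6R).$$
Now apply \eqref{compare} and Lemma~\ref{tails}.
\end{proof}

Every lattice satisfies $N_\Lambda(R)\le CR^{2d}$ for $R\ge1$. This yields the following.

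\begin{corollary}\label{universal}
Let $\Gc(\Phi,\Lambda)$ be a Riesz sequence with $r$ windows. Each of the following conditions implies that the invariance order of $\Sf(\Phi,\Lambda)$ divides $r$.
\begin{enumerate}
\item[(a)] The windows lie in $S_0$.
\item[(b)] The windows have finite moments of order $2d$.
\item[(c)] The windows have finite moments of order $d$, and $\liminf_{R\to\infty}N_\Lambda(R)<\infty$.
\end{enumerate}
In particular, if $r=1$ then there is no extra invariance.
\end{corollary}

\begin{remark}
Divisibility plays the same role for shift-invariant spaces in \cite{TW14} and \cite{HNP18}. It cannot be avoided. A Riesz sequence over $\Gamma$ with $k$ Schwartz windows is, up to phase factors, a Riesz sequence over $\Lambda$ with $mk$ Schwartz windows, and its span is $\Gamma$-invariant.
\end{remark}

\subsection{Typical lattices}

We say that $\Lambda$ is \emph{of type $\nu\ge1$} if $\dist(\lambda,\Lambda^\circ)\ge c|\lambda|^{-\nu}$ for all nonzero $\lambda\in\Lambda$. Equivalently,
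\begin{equation}\label{type}
|t|\ge c\,(1+|x|)^{-\nu}\qquad\text{for all nonzero }(x,t)\in\Rc(\Lambda).
\end{equation}
Since $m\Rc(\Gamma)\subseteq\Rc(\Lambda)$, this property passes to every lattice $\Gamma\supseteq\Lambda$.

\begin{lemma}\label{typical}
\begin{enumerate}
\item[(a)] Let $\Lambda=\alpha\Z^d\times\beta\Z^d$ with $\alpha\beta$ irrational. Then $\liminf N_\Lambda(R)<\infty$. If $\alpha\beta$ is algebraic, then $\Lambda$ is of every type $\nu>1$. If $\alpha\beta$ is badly approximable, then $\Lambda$ is of type $1$.
\item[(b)] Let $d\ge2$. Almost every lattice satisfies $\liminf N_\Lambda(R)<\infty$ and is of every type $\nu>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use a basis of $\Lambda$ for $x$ and the dual basis for $t$. Then $\Rc(\Lambda)$ becomes $\{(k,\Theta k-l):k,l\in\Z^n\}$, where the skew matrix $\Theta$ represents $\sigma$. By \eqref{doubling}, the properties in question are unaffected by this change of coordinates.

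(a) Up to signs and the order of coordinates, the lattice is a product of $n$ copies of $\{(k,\theta k-l):k,l\in\Z\}$, where $\theta=\alpha\beta$. Let $P/Q$ be a reduced fraction with $|\theta-P/Q|<Q^{-2}$. For $0<|k|\le Q/2$ we have $\dist(\theta k,\Z)>1/(2Q)$. So $\frac12\Bc_Q$ contains no nonzero point, and \eqref{doubling} bounds the count at $R=Q$. There are infinitely many such $Q$. The other two claims are Roth's theorem and the definition of a badly approximable number.

(b) The map from generating matrices to $\Theta$ is a submersion. So it suffices to take $\Theta$ uniformly distributed modulo integer skew matrices. Write $k\ne0$ as $jk_0$, with $j\ge1$ and $k_0$ primitive. Then $\Theta k$ is uniformly distributed on the image of $k_0^\perp$ in $\R^n/\Z^n$. This subtorus has $(n-1)$-volume $|k_0|$, and it lifts to parallel hyperplanes at spacing $1/|k_0|$. Consequently
$$\mathbb P\bigl(\dist(\Theta k,\Z^n)\le\varepsilon\bigr)\le C\varepsilon^{n-1}/|k_0|,\qquad\varepsilon\le1/|k_0|.$$
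Take $\varepsilon=1/R$ with $R>2$. As $n\ge4$, the expected number of points in $\Bc_R$ is at most
$$1+CR^{2-n}\sum_{0<|k_0|\le R}|k_0|^{-2}\le C.$$
Fatou's lemma gives the first claim. With $\varepsilon=|k|^{-\nu}$ and $\nu>1$, the probabilities are summable over $j$ and $k_0$. Also, almost surely $\Theta k\notin\Z^n$ for all $k\ne0$. The Borel--Cantelli lemma gives the second claim.
\end{proof}

\section{Well-Localized Windows with Extra Invariance}

In this section we show that the orders in Corollary~\ref{universal} cannot be lowered.

We use the bell functions familiar from local cosine bases. Given $\eta>0$, let $\vartheta$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,-\eta]$ and to $\pi/2$ on $[\eta,\infty)$. For $u_1-u_0\ge2\eta$, put
$$w_{u_0,u_1}(u)=\sin\vartheta(u-u_0)\,\cos\vartheta(u-u_1).$$
This function is supported in $[u_0-\eta,u_1+\eta]$, and
\begin{equation}\label{bell}
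w_{u_0,u_1}(u)^2=\sin^2\vartheta(u-u_0)-\sin^2\vartheta(u-u_1).
\end{equation}
In particular, the translates of $w_{u_0,u_1}^2$ by multiples of $u_1-u_0$ add up to one.

\subsection{A lattice with critical order $2d$}

The operator $X$ in the next proof is the staggered Dirac operator of lattice field theory \cite{Sus77}. The vectors $\gamma_j$ come from the Jordan--Wigner construction.

\begin{theorem}\label{extremal}
Let $\Lambda=\bigl(3\Z\times\frac32\Z^{d-1}\bigr)\times\Z^d$. There is a window $g$ with $\Ec_g(R)=O(R^{-2d})$ such that $\Gc(g,\Lambda)$ is orthonormal and $\Sf(g,\Lambda)$ is invariant under translation by $(\frac32,0,\dots,0)$. Hence $p(\Lambda)=2d$.
\end{theorem}

\begin{proof}
Let $\Gamma=\frac32\Z^d\times\Z^d$, with its natural basis $a_1,\dots,a_d,b_1,\dots,b_d$. Here $m=2$, and the nontrivial $\alpha_h$ multiplies $U_\gamma$ by $-1$ exactly when the coefficient of $a_1$ in $\gamma$ is odd. The unitaries $U_{a_k}$ and $U_{b_k}$ anticommute, and all other pairs of generators commute.

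Put $s_k=\sum_{i\le k}(a_i+b_i)$, with $s_0=0$. Let $\gamma_1,\dots,\gamma_n$ be the vectors
$$s_{k-1}+a_k\ \ (1\le k\le d),\qquad s_{k-1}+b_k\ \ (2\le k\le d),\qquad s_d.$$
The unitaries $W_j=U_{\gamma_j}$ anticommute pairwise, and $\alpha_h(W_j)=-W_j$. The $\gamma_j$ are linearly independent. Indeed, suppose that $\sum l_j\gamma_j=0$ with coprime integers $l_j$. Commuting with $W_i$ shows that $l_i\equiv\sum_jl_j\pmod2$ for all $i$. Since $n$ is even, every $l_i$ is then even, which is impossible.

The unitaries $Z_j=W_j^2$ are therefore central, with Haar measure on the $n$-torus as their joint distribution. Let $X=\sum_j(W_j+W_j^*)$. Then $X^2=\sum_j|1+Z_j|^2$ is injective, and
$$\sgn X=\sum_jW_j^*f_j(Z_1,\dots,Z_n),\qquad f_j(z)=\frac{1+z_j}{\bigl(\sum_i|1+z_i|^2\bigr)^{1/2}}.$$
Since $\alpha_h(X)=-X$, the element $q=\frac12(1+\sgn X)$ is a Rokhlin projection.

Each $f_j$ is smooth except at $(-1,\dots,-1)$, and its derivatives of order $k$ are $O(\varrho^{-k})$ at distance $\varrho$ from that point. Split $f_j$ by a smooth cutoff at distance $1/R$. The inner piece has squared $L^2$ norm $O(R^{-2d})$. The derivatives of order $d+1$ of the outer piece have squared $L^2$ norm $O(R^2)$. Hence $\sum_{|k|>R}|\widehat{f_j}(k)|^2=O(R^{-2d})$, and so $\Ec_q(R)=O(R^{-2d})$.

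Finally, let $\psi$ be the $d$-fold tensor power of $w_{0,1}$, with $\eta=\frac14$. Then $\Gc(\psi,\Gamma)$ is orthonormal, so $[\psi,\psi]=1$. Apply Lemma~\ref{synthesis} and Corollary~\ref{universal}(b).
\end{proof}

\subsection{The line}

\begin{theorem}\label{line}
Let $\Lambda\subseteq\R^2$ be a lattice with $\vol(\Lambda)\ge1$. Then $p(\Lambda)=2$ if $\vol(\Lambda)$ is rational, and $p(\Lambda)=1$ if it is irrational. The supremum is not attained.
\end{theorem}

\begin{proof}
Condition \eqref{moments} defines a modulation space with a radial weight, and is preserved by metaplectic operators; see \cite{Gro01}. So we may take $\Lambda=\alpha\Z\times\Z$ with $\alpha\ge1$. The upper bounds, including the endpoints, follow from Corollary~\ref{universal} and Lemma~\ref{typical}(a).

The characteristic function of $[0,1]$ has finite moments of every order $p<1$, and its Gabor space is invariant under all modulations (see also \cite{CLPV23}). This settles the irrational case.

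By \cite{BCGP03}, there is an $f$ with finite moments of every order $p<2$ such that $\Gc(f,\Z^2)$ is an orthonormal basis of $L^2(\R)$. This settles $\alpha=1$. For $\alpha=P/Q>1$, take $w=w_{0,1}$ with $\eta$ so small that $1+2\eta\le\alpha$, and define
$$If(x)=\sum_{k\in\Z}w(x+kP)\,f(x+k(P+1)).$$
The terms have disjoint supports up to null sets, and $\sum_kw(y-k)^2=1$. Hence $I$ is an isometry of $L^2(\R)$. It satisfies $IT_1=T_{-P}I$, and it commutes with $M_{1/(P+1)}$. So $\Gc(If,P\Z\times\Z)$ is an orthonormal basis for the range of $I$, and this range is invariant under $M_{1/(P+1)}$. Its translates by $0,\alpha,\dots,(Q-1)\alpha$ are supported on disjoint sets. Thus $\Gc(If,\Lambda)$ is orthonormal and its span is invariant under $M_{1/(P+1)}$.

On the support of the $k$th term, both $1+|x|$ and $1+|x+k(P+1)|$ are comparable to $1+|k|$. So $I$ preserves moments in time. It is also bounded on the Sobolev space $H^1$, and by interpolation on $H^{p/2}$ for $p<2$. Hence $If$ has finite moments of every order $p<2$.
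\end{proof}

\subsection{The reduction step}

For typical lattices we construct a Rokhlin projection in infinitely many steps. Each step solves the problem outside a projection $e$, and reproduces the same problem under $e$ for a sparser twisted lattice. The projections used are those of Rieffel \cite{Rie81}. The passage to the new lattice is an explicit form of a Morita equivalence of the kind found in \cite{Rie88} and \cite{RS99}. In two variables, Rieffel projections were combined with continued fractions in \cite{EE93}.

Fix $m\ge2$. Let $L$ be a twisted lattice and let $\chi:L\to\Z/m\Z$ be a surjective homomorphism. Define an automorphism by $\beta(U_x)=e^{2\pi i\chi(x)/m}U_x$.

\begin{definition}
A pair $a,b\in L$ is \emph{admissible} if it is part of a basis of $L$, and
$$\chi(a)=1,\qquad\chi(b)=0,\qquad\Theta(a,b)\in\bigl[\tfrac1{3m},\tfrac2{3m}\bigr]+\Z.$$
\end{definition}

We write $|a\wedge b|$ for the area of the parallelogram spanned by $a$ and $b$.

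\begin{proposition}\label{step}
Let $a,b$ be admissible. Then there exist $\delta\in[\frac13,\frac23]$, a twisted lattice $L'\subseteq\R^n$ with a surjection $\chi':L'\to\Z/m\Z$, a $*$-homomorphism $\varphi:\Ac(L')\to\Ac(L)$, and a projection $q\in\Ac^\infty(L)$, with the following properties.
\begin{enumerate}
\item[(a)] $\varphi(1)+\sum_{k=0}^{m-1}\beta^k(q)=1$, and $\beta\circ\varphi=\varphi\circ\beta$.
\item[(b)] $\tau\circ\varphi=\delta\tau$ and $\vol(L')=\delta^{-2}\vol(L)$.
\item[(c)] There is a smooth map $t\mapsto v_t\in\Ac(L)$ with $v_0=\varphi(1)$ such that
$$\alpha_t(\varphi(X))=v_t\,\varphi(\alpha_t(X))\,v_t^*.$$
The derivatives of order $k$ of $v_t$ and of $\alpha_t(q)$ at $t=0$ have norm at most $C_{k,m}(|a|+|b|)^k$.
\item[(d)] There is a linear map $F$ on $\R^n$ with $\norm F\le3m|a\wedge b|$ such that
$$\Rc(L')=\{(x-Ft,t):(x,t)\in\Rc(L)\}.$$
\end{enumerate}
\end{proposition}

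\begin{proof}
Choose $\theta\in[\frac1{3m},\frac2{3m}]$ congruent to $\Theta(a,b)$, and put $s=\frac1m-\theta$ and $\delta=ms$. Write $U=U_a$ and $V=U_b$, so that $UV=e^{2\pi i\theta}VU$. For a $1$-periodic function $f$, write $f(U)=\sum\widehat f(l)U^l$. Put $\per_kf=\sum_{i\in\Z}f(\cdot+i/k)$.

\smallskip
\emph{Step 1: the projections.}
Let $(k,u)$ be either $(1,\theta)$ or $(m,-s)$. The operators $M_k,T_u$ on $L^2(\R)$ satisfy the same commutation relation as $U^k,V$. So $\varrho(U^{kl}V^j)=M_{kl}T_{uj}$ defines a $*$-representation. For $f,g\in C_c^\infty(\R)$, set
\begin{equation}\label{bracket}
\dip fg=\sum_{l,j}\ip f{M_{kl}T_{uj}g}\,U^{kl}V^j=\frac1k\sum_j\per_k\bigl(f\,\overline{T_{uj}g}\bigr)(U)\,V^j.
\end{equation}
As with the Gramian, $\dip fg^*=\dip gf$, and $X\dip fg=\dip{\varrho(X)f}g$ for smooth $X$ in the algebra generated by $U^k$ and $V$. If $(M_{kl}T_{uj}\xi)_{l,j}$ is a Parseval frame, then $\varrho(\dip f\xi)\xi=f$, and therefore
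\begin{equation}\label{repro}
\dip f\xi\dip\xi g=\dip fg.
\end{equation}
In that case $\dip\xi\xi$ is a projection, and \eqref{repro} also holds for every time-frequency shift of $\xi$. The Parseval property holds whenever $\xi$ is supported in an interval of length less than $1/k$ and $\sum_j|T_{uj}\xi|^2=k$.

Take $\eta=1/(12m)$. The bells $w_{0,\theta}$ and $w_{\theta,1/m}$ then have supports of length less than $1/m$. Define projections
\begin{align*}
q&=\dip{w_{0,\theta}}{w_{0,\theta}}&&\text{with }(k,u)=(1,\theta),\\
e&=\dip\xi\xi,\quad\xi(y)=\sqrt m\,e^{\pi iy/s}w_{\theta,1/m}(y),&&\text{with }(k,u)=(m,-s).
\end{align*}
The automorphism $\beta$ fixes $V$ and sends $f(U)$ to $f(\cdot+\frac1m)(U)$. So the coefficient of $V^j$ in $\sum_i\beta^i(q)+e$ is
$$\per_m\bigl(w_{0,\theta}\,T_{j\theta}w_{0,\theta}+(-1)^jw_{\theta,1/m}\,T_{-js}w_{\theta,1/m}\bigr)(U).$$
For $j=0$ this is $\per_m(w_{0,1/m}^2)=1$, by \eqref{bell}. For $j=1$ both products equal $T_\theta(\sin\vartheta\cos\vartheta)$, and they cancel. The case $j=-1$ follows by taking adjoints, and for $|j|\ge2$ both products vanish. Hence
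\begin{equation}\label{partition}
e+\sum_{i=0}^{m-1}\beta^i(q)=1.
\end{equation}
For the rest of the proof, $(k,u)=(m,-s)$.

\smallskip
\emph{Step 2: the lattice $L'$.}
Let $P=\R a+\R b$ and $Z=\Z ma+\Z b$. Define a linear isomorphism $\iota:P\to\R^2$ by $\iota a=(0,1)$ and $\iota b=(-s,0)$. For $w,w'\in P$, put $\pi_w=\pi(\iota w)$, acting on $L^2(\R)$, and $\Omega(w,w')=\sigma(\iota w,\iota w')$. Then
\begin{equation}\label{forms}
\Omega(a,b)=-s,\qquad\Theta(a,b)-\Omega(a,b)\in\tfrac1m+\Z.
\end{equation}
The coefficients of $\dip fg$ are supported on $Z$, and $\varrho(U_z)$ is a unimodular multiple of $\pi_z$ for $z\in Z$. Replacing $f,g$ by $\pi_wf,\pi_wg$ multiplies the coefficient at $z$ by $e^{2\pi i\Omega(w,z)}$. Define the group
$$K=\{(x,w)\in L\times P:\Theta(x,z)\equiv\Omega(w,z)\ (\mathrm{mod}\ 1)\text{ for all }z\in Z\},$$
and define $F:\R^n\to P$ by $\Omega(Ft,z)=t\cdot z$ for $z\in P$. Then, for $(x,w)\in K$,
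\begin{equation}\label{covariance}
U_x\dip fgU_x^*=\dip{\pi_wf}{\pi_wg},\qquad\alpha_t\dip fg=\dip{\pi_{Ft}f}{\pi_{Ft}g}.
\end{equation}
We also have $\iota(Ft)=(-t\cdot a,-t\cdot b/s)$ and $\norm F=|a\wedge b|/s\le3m|a\wedge b|$.

Put $L'=\{x-w:(x,w)\in K\}$. Since $\Omega$ is nondegenerate, every $x\in L$ occurs in a pair $(x,w)\in K$. So $L'$ and $L$ have the same image in $\R^n/P$, and this image is a lattice.

Next, $y=x-w$ lies in $P$ only if $x=ia+jb$ with $i,j\in\Z$. For such $x$, \eqref{forms} shows that $(x,w)\in K$ if and only if
$$\Omega(y,ma)\in\Z,\qquad\Omega(y,b)\in-\tfrac im+\Z.$$
It follows that $L'\cap P=\delta^{-1}(\Z a+\Z b)$, and that the kernel of $K\to L'$ is $\{(z,z):z\in Z\}$. Hence $L'$ is a lattice and $\vol(L')=\delta^{-2}\vol(L)$.

As $L'$ is free, there is a homomorphism $y\mapsto(x_y,w_y)\in K$ with $y=x_y-w_y$. Define
$$\Theta'(y,y')=\Theta(x_y,x_{y'})-\Omega(w_y,w_{y'}),\qquad\chi'(y)=\chi(x_y).$$
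Changing a lift by an element $(z,z)$ of the kernel changes $\Theta'$ by an integer and leaves $\chi'$ unchanged. In particular $\chi'$ is surjective.

\smallskip
\emph{Step 3: the homomorphism.}
For $(x,w)\in K$, put $W(x,w)=\dip\xi{\pi_w\xi}U_x$. By \eqref{covariance} and \eqref{repro},
\begin{align*}
W(x,w)W(x',w')&=\dip\xi{\pi_w\xi}\dip{\pi_w\xi}{\pi_w\pi_{w'}\xi}U_xU_{x'}\\
&=e^{\pi i(\Theta(x,x')-\Omega(w,w'))}\,W(x+x',w+w').
\end{align*}
Also $W(0,0)=e$ and $W(x,w)^*=W(-x,-w)$. By universality, $\varphi(U_y)=W(x_y,w_y)$ defines a $*$-homomorphism with $\varphi(1)=e$. Since $\chi$ vanishes on $Z$, the automorphism $\beta$ multiplies $W(x,w)$ by $e^{2\pi i\chi(x)/m}$. Together with \eqref{partition}, this proves (a).

We have $\tau(e)=\norm\xi_2^2=\delta$. Let $y=x-w\ne0$. If $x\notin Z$, then $\tau(W(x,w))=0$. If $x\in Z$, then $|\tau(W(x,w))|=|\ip\xi{\pi_{-y}\xi}|$, and $\Omega(y,Z)\subseteq\Z$, which means that $\iota y\in\frac1m\Z\times\frac1s\Z$. When the first coordinate of $\iota y$ is nonzero, the inner product vanishes because the supports are disjoint. When it is zero, the inner product vanishes because the $s$-periodization of $|\xi|^2$ is constant. This proves (b).

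\smallskip
\emph{Step 4: the action of $\R^n$.}
Put $\xi_t=\pi_{Ft}\xi$ and $v_t=\dip{\xi_t}\xi$. We have $\pi_{Ft}\pi_w=e^{2\pi it\cdot w}\pi_w\pi_{Ft}$. So \eqref{covariance} and \eqref{repro} give
$$\alpha_t(W(x,w))=e^{2\pi it\cdot(x-w)}\dip{\xi_t}{\pi_w\xi_t}U_x=e^{2\pi it\cdot(x-w)}\,v_tW(x,w)v_t^*.$$
This is the identity in (c). Near $t=0$, the last sum in \eqref{bracket} has at most three terms for $v_t$ and for $q$. The derivatives of $\xi$ and $w_{0,\theta}$ are bounded uniformly in $\theta$. Since $v_t$ and $\alpha_t(q)$ depend on $t$ only through $t\cdot a$ and $t\cdot b$, the bounds in (c) follow.

Finally, let $(x,t)\in\Rc(L)$. Then $(x,Ft)\in K$, so $y=x-Ft\in L'$. For every $y'=x'-w'$ with $(x',w')\in K$,
$$\Theta'(y,y')\equiv\Theta(x,x')-\Omega(Ft,w')\equiv t\cdot y'\pmod1.$$
Thus $(x-Ft,t)\in\Rc(L')$. The two lattices in (d) have covolume one and one contains the other, so they are equal.
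\end{proof}

\subsection{Choice of an admissible pair}

\begin{lemma}\label{pair}
Let $n\ge4$. There are constants $C_0,C$, depending only on $m$ and $n$, with the following property. Put $\ell=\vol(L)^{1/n}$, and suppose that
\begin{equation}\label{gap}
|t|\ge1/\rho\qquad\text{for all nonzero }(x,t)\in\Rc(L)\text{ with }|x|\le C_0\ell.
\end{equation}
Then there is an admissible pair with $|a|+|b|\le C\rho$ and $|a\wedge b|\le C\ell\rho$.
\end{lemma}

\begin{proof}
Choose a reduced basis $c_1,\dots,c_n$ of $L$, so that $|c_1|\le\dots\le|c_n|$ and $\prod|c_i|\le C\ell^n$. Then $|c_1|\le C\ell$, and the dual basis satisfies $|c_i^*|\le C/|c_i|$. Since $(0,c_i^*)\in\Rc(L)$, condition \eqref{gap} gives $|c_i|\le C\rho$.

By Dirichlet's theorem there is an integer $1\le k_0\le(3m)^n$ such that, for every $i$, the number $\Theta(k_0mc_1,c_i)$ is congruent to some $\varepsilon_i$ with $|\varepsilon_i|\le\frac1{3m}$. Here $\varepsilon_1=0$. The point $(k_0mc_1,\sum\varepsilon_ic_i^*)$ lies in $\Rc(L)$, and we fix $C_0$ so that $|k_0mc_1|\le C_0\ell$. By \eqref{gap}, some $i\ne1$ satisfies $|\varepsilon_i|\ge c|c_i|/\rho$. Relabel so that $i=2$.

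There is an $a_0=\sum l_jc_j$ with $\chi(a_0)=1$ and $\gcd(l_3,\dots,l_n)=1$. To see this, first work modulo a maximal prime power dividing $m$. Some $\chi(c_j)$ is a unit. As $n\ge4$, we can choose $j'\ge3$ different from $j$, set $l_{j'}=1$, and solve for $l_j$. The Chinese remainder theorem then gives a solution modulo $m$ with $\gcd(l_3,\dots,l_n,m)=1$. Two or more residues with this property can be lifted to coprime integers. There are only finitely many homomorphisms $\Z^n\to\Z/m\Z$, so we may take $|l_j|\le C$. Then $|a_0|\le C\rho$.

Let $a=a_0+kk_0mc_2$. As $k$ increases, $\Theta(a,c_1)$ moves around $\R/\Z$ in steps of length $|\varepsilon_2|\le\frac1{3m}$. So it enters $[\frac1{3m},\frac2{3m}]$ for some $0\le k\le1+1/|\varepsilon_2|$. For this $k$ we have $|a|\le C\rho$.

The image of $a$ in $L/\Z c_1$ is primitive, so $a,c_1$ are part of a basis. Let $b=c_1-la$, where $0\le l<m$ represents $\chi(c_1)$. Then $a,b$ is admissible, $|b|\le C\rho$, and $|a\wedge b|=|a\wedge c_1|\le C\ell\rho$.
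\end{proof}

\subsection{Diophantine lattices}

\begin{theorem}\label{construction}
Let $d\ge2$, and let $\Lambda\subseteq\R^{2d}$ be a lattice of some finite type with $\vol(\Lambda)>1$. Let $\Gamma\supsetneq\Lambda$ be any lattice such that $\Gamma/\Lambda$ is cyclic. Then there is a window $g$ such that $\Gc(g,\Lambda)$ is orthonormal, $\Sf(g,\Lambda)$ is $\Gamma$-invariant, and
$$\Ec_g(R)=O(R^{-d/\nu})$$
for every $\nu$ such that $\Lambda$ is of type $\nu$.
\end{theorem}

\begin{proof}
Let $L_0=\Gamma$, and choose $\chi:\Gamma\to\Z/m\Z$ with kernel $\Lambda$. The powers of $\beta$ are then the automorphisms $\alpha_h$. Constants below do not depend on $j$.

\smallskip
\emph{Step 1: the iteration.}
Suppose that $L_j$ has been constructed and that
$$\Rc(L_j)=\{(x-F_jt,t):(x,t)\in\Rc(\Gamma)\},$$
where $F_0=0$. Put $\ell_j=\vol(L_j)^{1/n}\ge\ell_0$, and let $\rho_j$ be the least $\rho$ for which \eqref{gap} holds for $L_j$.

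Suppose that $\Lambda$, and hence $\Gamma$, is of type $\nu$. By \eqref{type}, a nonzero $(y,t)\in\Rc(L_j)$ with $|y|\le C_0\ell_j$ satisfies $|t|\ge c(\ell_j+\norm{F_j}|t|)^{-\nu}$. Considering which term in parentheses is larger, we obtain
\begin{equation}\label{rho}
\rho_j\le C\bigl(\ell_j^\nu+\norm{F_j}^{\nu/(1+\nu)}\bigr).
\end{equation}
In particular $\rho_j$ is finite. Lemma~\ref{pair} and Proposition~\ref{step} now produce $L_{j+1}$, $\delta_j$, $\varphi_j$, $q_j$, $v_{j,t}$ and $F_{j+1}$, with
\begin{equation}\label{growth}
\ell_{j+1}=\delta_j^{-1/d}\ell_j\ge(3/2)^{1/d}\ell_j,\qquad\norm{F_{j+1}}\le\norm{F_j}+C\ell_j\rho_j.
\end{equation}
None of these choices depends on $\nu$.

We claim that $\norm{F_j}\le C_1\ell_j^{1+\nu}$ for a suitable $C_1$. If this holds for $j$, then \eqref{rho} and \eqref{growth} give
$$\norm{F_{j+1}}\le\bigl(C_1+C+CC_1^{\nu/(1+\nu)}\bigr)\ell_j^{1+\nu}.$$
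For large $C_1$ the factor in parentheses is at most $(3/2)^{1/d}C_1$, and the claim follows by induction. Consequently
\begin{equation}\label{scales}
\rho_0+\dots+\rho_j\le C\ell_j^\nu.
\end{equation}

\smallskip
\emph{Step 2: the Rokhlin projection.}
Let $\kappa_j=\varphi_0\circ\dots\circ\varphi_{j-1}:\Ac(L_j)\to\Ac(\Gamma)$, with $\kappa_0$ the identity. Put $e_j=\kappa_j(1)$ and $Q_j=\kappa_j(q_j)$. By parts (a) and (b) of Proposition~\ref{step},
$$\sum_{k=0}^{m-1}\beta^k(Q_j)=e_j-e_{j+1},\qquad\tau\circ\kappa_j=(\ell_0/\ell_j)^d\,\tau.$$
So the projections $e_j$ decrease from $1$ to $0$, and the $Q_j$ are mutually orthogonal. Their sum $q=\sum_jQ_j$ is a Rokhlin projection in $\Mc(\Gamma)$.

\smallskip
\emph{Step 3: its tail.}
Repeated use of Proposition~\ref{step}(c) gives
$$\alpha_t(Q_j)=Y_t\,\kappa_j(\alpha_t(q_j))\,Y_t^*,\qquad Y_t=\kappa_0(v_{0,t})\cdots\kappa_{j-1}(v_{j-1,t}).$$
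In particular $Q_j\in\Ac^\infty(\Gamma)$. Differentiate $d$ times in one coordinate at $t=0$. In each term of the Leibniz expansion at most $d$ factors are differentiated, and the others have norm at most one. Estimate the middle factor in $\norm\cdot_2$, using $\norm{\kappa_j(X)}_2\le(\ell_0/\ell_j)^{d/2}\norm X$, and estimate the remaining factors in operator norm. The multinomial theorem and \eqref{scales} yield
$$\Bigl(\sum_\gamma|\gamma|^{2d}|Q_j(\gamma)|^2\Bigr)^{1/2}\le C\ell_j^{-d/2}(\rho_0+\dots+\rho_j)^d\le C\ell_j^{-d/2}\ell_j^{\nu d}.$$
We also have $\norm{Q_j}_2\le C\ell_j^{-d/2}$. Since the $\ell_j$ grow geometrically,
$$\Ec_q(R)^{1/2}\le C\sum_j\ell_j^{-d/2}\min\bigl\{1,(\ell_j^\nu/R)^d\bigr\}\le CR^{-d/(2\nu)}.$$

\smallskip
\emph{Step 4: the window.}
The projection $e=e_j+\sum_{i<j}Q_i$ is smooth and dominates $q$. As $j\to\infty$, its trace tends to $1/m<\vol(\Lambda)/m=\vol(\Gamma)$. Fix $j$ such that $\tau(e)<\vol(\Gamma)$.

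Let $\psi_1,\dots,\psi_k$ be as in Proposition~\ref{rieffel}(a). Their Gramian $e'$ is a smooth projection of trace $\vol(\Gamma)$. Since $\Gamma$ has finite type, $\Gamma\cap\Gamma^\circ=\{0\}$, and so $\sigma$ takes an irrational value on $\Gamma\times\Gamma$. By Proposition~\ref{rieffel}(b), $e=ve'v^*$ for a row $v$ over $\Ac(\Gamma)$.

Approximate $v$ by a smooth row $v_1$, so closely that $X=ev_1e'v_1^*e$ is invertible in $e\Ac(\Gamma)e$. Then $v_2=X^{-1/2}ev_1$ is smooth and $v_2e'v_2^*=e$. Hence $\psi=\sum_i(v_2)_i\cdot\psi_i$ is a Schwartz function with $[\psi,\psi]=e\ge q$. Lemma~\ref{synthesis} completes the proof.
\end{proof}

Combining Theorems~\ref{line} and~\ref{construction} with Corollary~\ref{universal}(c) and Lemma~\ref{typical}, we obtain the critical order of a typical lattice.

\begin{corollary}\label{generic}
Let $d\ge1$. Then $p(\Lambda)=d$ for almost every lattice $\Lambda\subseteq\R^{2d}$ with $\vol(\Lambda)>1$. The same holds for $\Lambda=\alpha\Z^d\times\beta\Z^d$ whenever $\alpha\beta>1$ is an irrational algebraic number. The supremum is not attained.
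\end{corollary}

\begin{remark}
If $\Lambda$ is of type $1$, then $N_\Lambda$ is bounded on $[1,\infty)$, by \eqref{type} and \eqref{doubling}. The window of Theorem~\ref{construction} then satisfies $cR^{-d}\le\Ec_g(R)\le CR^{-d}$ for $R\ge1$. An example is $\Lambda=\sqrt2\,\Z^d\times\Z^d$. Likewise, the tail of the window of Theorem~\ref{extremal} is comparable to $R^{-2d}$. So Theorem~\ref{main} is sharp up to the constant for both the smallest and the largest possible growth of $N_\Lambda$.
\end{remark}

\section{Other Lattices}

For $d\ge2$ we have not determined $p(\Lambda)$ for every lattice. If $\vol(\Lambda)>1$ and $\Lambda$ is of type $\nu$, our results give
$$\frac d\nu\ \le\ p(\Lambda)\ \le\ d+\frac12\liminf_{R\to\infty}\frac{\log N_\Lambda(R)}{\log R}.$$
The upper bound holds for all lattices. The exact value on the remaining null set, which includes the rational lattices, is left open in general.

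\end{document}
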